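\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Continuous Wavelet Frames on the Sphere:\\ A Characterization of All Admissible Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

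\begin{abstract}
We determine all functions $\eta\in L_2(\Sp^n)$, $n\ge2$, that generate a continuous frame in the group-theoretic construction of Antoine and Vandergheynst. No decay or regularity of $\eta$ is assumed. Calder\'on's condition on the stereographic projection of $\eta$ is necessary but not sufficient. What must be added is the boundedness of an explicit potential with an Airy kernel, whose supremum is comparable to the optimal upper frame bound. We deduce sharp smoothness conditions and prove a conjecture of Dahlke et al.\ on the limit of the eigenvalues of the frame operator. We also show that the frames are never tight, although they can be arbitrarily close to tight.
\end{abstract}

\section{Introduction}

Antoine and Vandergheynst \cite{AV98,AV99} obtain wavelets on a sphere by rotating and dilating a single function $\eta$. The dilations are those of Euclidean space, carried over by stereographic projection, and both operations come from a unitary representation of the Lorentz group. In $\R^n$, Calder\'on's condition tells exactly which functions generate a continuous wavelet frame, and the frame is always tight. On the sphere, the frame operator multiplies the spherical harmonics of degree $\ell$ by a number $G_\ell$. The problem is to decide for which $\eta$ these numbers are bounded above and away from zero.

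Two earlier results, both for $\Sp^2$, are closest to ours. Wiaux, Jacques and Vandergheynst \cite{WJV} showed that each single $G_\ell$ is finite if $\eta$ is the lift of a planar wavelet. This is known as the correspondence principle. Dahlke, De~Mari, De~Vito, Hansen, Hasannasab, Quellmalz, Steidl and Teschke \cite{D} obtained bounds that are uniform in $\ell$. Under two integrability conditions and the bound $|\eta|\le C\sin^2\theta$, they proved that $\eta$ generates a frame if and only if it satisfies a cancellation condition and has a nonzero axisymmetric part. They also conjectured a formula for $\lim_\ell G_\ell$ in the axisymmetric case.

Here we remove all a priori assumptions on $\eta$ and treat all dimensions $n\ge2$. We write $G_\ell$ as the integral of a kernel $w_\ell$ against a positive measure that depends only on $\eta$. The kernel tends to $1$ as $\ell\to\infty$, which reflects the Euclidean limit. However, it is not uniformly bounded: it has a caustic, near which it behaves like the square of an Airy function. This is why the spherical and the Euclidean conditions differ. Most of the work goes into estimating $w_\ell$ uniformly in all of its parameters. Remarks along the way explain the relation to earlier work.

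Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. The formula for $G_\ell$ is derived in Section~\ref{sec:formula}. Section~\ref{sec:upper} treats the upper frame bound, and Section~\ref{sec:smooth} turns the criterion into smoothness and moment conditions. The lower frame bound and the question of tightness are the subject of Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$. Unless stated otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$, and small constants $c>0$, depend only on $n$. Fourier transforms are normalized to be unitary, and $s_+=\max\{s,0\}$.

\subsection{Continuous wavelet frames on the sphere}

Write $\omega=(\xi\sin\theta,\cos\theta)\in\Sp^n$ with $\xi\in\Sp^{n-1}$, and let $x=\xi\tan(\theta/2)\in\R^n$ be the stereographic coordinate. Then $1+\cos\theta=2/(1+|x|^2)$, and
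\[
(\Theta f)(x)=(1+\cos\theta)^{n/2}f(\omega)
\]
defines a unitary map $L_2(\Sp^n)\to L_2(\R^n)$. Rotations and dilations act by
\[
(\lambda(\gamma)f)(\omega)=f(\gamma^{-1}\omega),\qquad (\Theta D_af)(x)=a^{-n/2}(\Theta f)(x/a).
\]
The parameter space $X=\SO(n+1)\times(0,\infty)$ is a homogeneous space of the Lorentz group. It carries the invariant measure $d\nu=a^{-n-1}d\gamma\,da$, where $d\gamma$ is the Haar probability measure. For $n=2$, this is the measure of \cite{D} divided by $8\pi^2$.

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$. Their space has dimension
\[
d_\ell=\frac{(2\ell+n-1)(\ell+n-2)!}{\ell!\,(n-1)!}\asymp(\ell+1)^{n-1}.
\]
Schur's orthogonality relations and Tonelli's theorem give, with values in $[0,\infty]$,
\begin{equation}\label{eq:G}
\int_X|\langle\phi,\lambda(\gamma)D_a\eta\rangle|^2d\nu=\sum_{\ell\ge0}G_\ell\|\Pi_\ell\phi\|^2,\qquad
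G_\ell=\frac1{d_\ell}\int_0^\infty\|\Pi_\ell D_a\eta\|^2\frac{da}{a^{n+1}};
\end{equation}
see \cite{AV98,AV99} and \cite[Theorem 4.1]{D}. The optimal frame bounds of $\{\lambda(\gamma)D_a\eta\}$ are therefore
\[
A(\eta)=\inf_\ell G_\ell,\qquad B(\eta)=\sup_\ell G_\ell .
\]
We call $\eta$ a \emph{Bessel vector} if $B(\eta)<\infty$, and \emph{admissible} if $0<A(\eta)\le B(\eta)<\infty$. The average of $\eta$ over $\xi\in\Sp^{n-1}$ is denoted by $\widetilde\eta$.

\subsection{The spectral measure of a wavelet}

For $\eta\in L_2(\Sp^n)$ put
\[
\psi=\Theta\eta,\qquad C_\psi=\int_{\R^n}|\widehat\psi(y)|^2\frac{dy}{|y|^n},\qquad g(v,\xi)=\widehat\psi(\ee^v\xi).
\]
Calder\'on's condition $C_\psi<\infty$ says that $g\in L_2(\R\times\Sp^{n-1})$. Suppose that it holds. Let $\{Z_{k,j}\}_j$ be a real orthonormal basis of the spherical harmonics of degree $k$ on $\Sp^{n-1}$, and expand $g=\sum_{k,j}g_{k,j}(v)Z_{k,j}(\xi)$. The \emph{spectral measure} of $\eta$ is the measure on $\N_0\times\R$ given by
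\[
d\mu(k,t)=\sum_j|\widehat{g_{k,j}}(t)|^2\,dt .
\]
Its total mass is $C_\psi$, and $\mu(\{0\}\times\R)>0$ if and only if $\widetilde\eta\ne0$. With
\begin{equation}\label{eq:rhoh}
\rho=\sqrt{k^2+t^2},\qquad h=\max\Big\{1,\Big(\frac{t^2}{2\rho}\Big)^{1/3}\Big\}
\end{equation}
(and $h=1$ if $\rho=0$), the function $g$ lies in the Sobolev space $H^s(\R\times\Sp^{n-1})$ if and only if $\int(1+\rho)^{2s}d\mu<\infty$.

\section{Main result}\label{sec:main}

Let $\Ai$ be the Airy function. For $\ell\in\N_0$ and $t\neq0$ define
\begin{equation}\label{eq:K}
K_\ell(k,t)=\left(\frac{(\ell+1)(1+|\zeta_\ell|)}{|\ell-\rho|+h}\right)^{1/2}\Ai(-\zeta_\ell)^2,
\end{equation}
where
\[
\zeta_\ell=\begin{cases}(\ell-\rho)/h,&\ell<\rho,\\[2pt] (\tfrac32\Phi_\ell)^{2/3},&\ell\ge\rho,\end{cases}
\qquad
\Phi_\ell=\int_\rho^\ell\arctan\frac{\sqrt{s^2-\rho^2}}{|t|}\,ds .
\]
This kernel does not depend on the dimension.

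\begin{thm}[Main result]\label{thm:main}
Let $n\ge2$ and $\eta\in L_2(\Sp^n)$.
\begin{itemize}
\item[i)] The function $\eta$ is a Bessel vector if and only if
\[
C_\psi<\infty\qquad\text{and}\qquad\sup_{\ell\in\N_0}\int K_\ell\,d\mu<\infty .
\]
In this case $B(\eta)\asymp\sup_\ell\int K_\ell\,d\mu$.
\item[ii)] A Bessel vector $\eta$ is admissible if and only if $\widetilde\eta\neq0$.
\item[iii)] Every admissible $\eta$ satisfies $A(\eta)<B(\eta)$, so the frame is never tight. The infimum of $B(\eta)/A(\eta)$ over all admissible $\eta$ equals $1$.
\end{itemize}
\end{thm}

The Airy factor cannot in general be replaced by its envelope; see Remark~\ref{rem:airy}. It can be dropped for axisymmetric and, more generally, for steerable functions.

\begin{cor}\label{cor:steer}
Every Bessel vector satisfies
\begin{equation}\label{eq:kato}
C_\psi<\infty\qquad\text{and}\qquad\sup_{\ell\ge1}\int_{\{\rho\le\ell\}}\Big(\frac{\ell}{\ell-\rho+\ell^{1/3}}\Big)^{1/2}d\mu<\infty .
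\end{equation}
If only finitely many degrees $k$ occur in the expansion of $\eta$ in the $Z_{k,j}$, then \eqref{eq:kato} is also sufficient.
\end{cor}

The next theorem identifies the weakest sufficient condition that is given by a single weight. Set
\[
W(k,t)=\Big(\frac{1+\rho}{h}\Big)^{1/2},\qquad c_n=2^{n-1}(n-1)!\,.
\]

\begin{thm}\label{thm:weight}
\begin{itemize}
\item[i)] If $C_\psi<\infty$ and $\int W\,d\mu<\infty$, then $\eta$ is a Bessel vector and $\lim_{\ell\to\infty}G_\ell=c_nC_\psi$.
\item[ii)] Let $W_1\ge1$ be continuous on $\N_0\times\R$ and of polynomial growth in $t$. If $W/W_1$ is unbounded, then some $\eta\in L_2(\Sp^n)$ with $C_\psi<\infty$ and $\int W_1\,d\mu<\infty$ is not a Bessel vector. One can take $\widehat\psi$ supported in the unit ball. If $W/W_1$ is unbounded on $\{0\}\times\R$, one can also take $\eta$ axisymmetric.
\end{itemize}
In particular, the condition $g\in H^s(\R\times\Sp^{n-1})$, $s\ge0$, forces $\eta$ to be a Bessel vector if and only if $s\ge1/4$. For axisymmetric $\eta$ it does so if and only if $s\ge1/6$.
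\end{thm}

\begin{cor}\label{cor:moment}
Suppose that $\int_{\Sp^n}|\eta|^2(1+\cos\theta)^{-s}d\omega<\infty$ for some $s>n/2$. Then $\eta$ is a Bessel vector if and only if
\begin{equation}\label{eq:cancel}
\int_{\Sp^n}\frac{\eta(\omega)}{(1+\cos\theta)^{n/2}}\,d\omega=0,
\end{equation}
and in this case $G_\ell\to c_nC_\psi$. It is admissible if and only if \eqref{eq:cancel} holds and $\widetilde\eta\ne0$.
\end{cor}

\begin{rem}[Relation to {\cite[Theorem 3.1 and Remark 7.4]{D}}]
Let $n=2$. The third hypothesis of \cite[Theorem 3.1]{D} is equivalent to $|\eta|\le C\sin^2\theta$, and it implies the hypothesis of Corollary~\ref{cor:moment} for every $s<3$. So that theorem is a special case of the corollary. If we apply the corollary to $\widetilde\eta$ and write $\widehat{\Theta\widetilde\eta}$ as a Hankel transform, we obtain under \eqref{eq:cancel}
\[
\lim_{\ell\to\infty}\frac1{2\ell+1}\int_0^\infty|\langle Y_\ell^0,D_a\eta\rangle|^2\frac{da}{a^3}
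=4\pi\int_0^\infty\Big|\int_0^\pi\tan\tfrac\theta2\,J_0\big(2r\tan\tfrac\theta2\big)\widetilde\eta(\theta)\,d\theta\Big|^2\frac{dr}r .
\]
This is the formula conjectured in \cite[Remark 7.4]{D}.
\end{rem}

\begin{rem}[Relation to \cite{WJV}]
The notion of admissibility in \cite{WJV} involves no uniformity in $\ell$, as its authors point out. The correspondence principle has also been quoted for the stronger notion that requires \eqref{eq:G} to be finite for all $\phi$, that is, $B(\eta)<\infty$; see for instance \cite[Section 2]{CGR}. In that form it is false, even for radial band-limited wavelets: take $W_1=1$ in Theorem~\ref{thm:weight}.
\end{rem}

\section{A formula for the eigenvalues of the frame operator}\label{sec:formula}

We first show that Calder\'on's condition is necessary. The argument uses the Euclidean limit of \cite{AV99}.

\begin{prop}\label{prop:calderon}
If $B(\eta)<\infty$, then $C_\psi<\infty$.
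\end{prop}

\begin{proof}
For $y\in\R^n$, let $\gamma_y$ be the rotation along a great circle that moves the north pole to the point with coordinate $y$. Writing $\gamma=\gamma_y\varrho$ with $\varrho\in\SO(n)$, we have $d\gamma=2^n|\Sp^n|^{-1}(1+|y|^2)^{-n}dy\,d\varrho$. Apply the Bessel inequality to $D_\epsilon\phi$, where $\|\phi\|=1$, and replace $(y,a)$ by $(\epsilon y,\epsilon a)$. With $U_{\epsilon,y}=D_{1/\epsilon}\lambda(\gamma_{\epsilon y})D_\epsilon$ this gives
\[
B(\eta)\ge\frac{2^n}{|\Sp^n|}\iiint|\langle\phi,U_{\epsilon,y}\lambda(\varrho)D_a\eta\rangle|^2\frac{dy\,d\varrho\,da}{(1+\epsilon^2|y|^2)^na^{n+1}} .
\]
In the stereographic coordinate, $U_{\epsilon,y}$ is the unitary operator induced by $x\mapsto\epsilon^{-1}\gamma_{\epsilon y}(\epsilon x)$. The map $(y,x)\mapsto\gamma_y(x)$ is smooth near $(0,0)$, with $\gamma_0(x)=x$ and $\gamma_y(0)=y$. Hence the rescaled maps converge to $x\mapsto x+y$ locally in $C^1$ as $\epsilon\to0$, and $\Theta U_{\epsilon,y}\Theta^{-1}$ converges strongly to the translation by $y$. By Fatou's lemma,
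\[
B(\eta)\gtrsim\iiint\big|\big\langle\Theta\phi,\,a^{-n/2}\psi\big(\varrho^{-1}(\cdot-y)/a\big)\big\rangle\big|^2\frac{dy\,d\varrho\,da}{a^{n+1}}=\frac{(2\pi)^n}{|\Sp^{n-1}|}\,C_\psi ,
\]
where the last step uses the theorems of Plancherel and Tonelli.
\end{proof}

For $0\le k\le\ell$ we abbreviate $m=\ell-k$ and $\beta=k+\frac n2$, and we introduce the polynomials
\[
Q_m(\tau)={}_2F_1(-m,m+2\beta-1;\beta;\tau),\qquad H_m(u)={}_3F_2(-m,m+2\beta-1,u;\beta,\beta;1).
\]
Up to normalization and a change of variable, these are Gegenbauer and continuous Hahn polynomials. Define
\begin{equation}\label{eq:w}
w_\ell(k,t)=\frac{\ell!\,(\ell+k+n-2)!}{(\ell-k)!\,(\ell+n-2)!}\left|\frac{\Gamma(\beta-u)^2}{\Gamma(\beta)^2}H_m(u)\right|^2,\qquad u=\frac{k+\ii t}2,
\end{equation}
and $w_\ell(k,t)=0$ for $k>\ell$. The function $w_\ell$ is continuous and even in $t$.

\begin{prop}\label{prop:formula}
If $C_\psi<\infty$, then $G_\ell=c_n\int w_\ell\,d\mu$ for all $\ell\in\N_0$.
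\end{prop}

\begin{proof}
Extend $Z=Z_{k,j}$ to a homogeneous polynomial on $\R^n$, and put
\[
f_0(x)=Z(x)(1+|x|^2)^{-\beta},\qquad\tau=\frac{|x|^2}{1+|x|^2}=\sin^2\frac\theta2 .
\]
The standard orthonormal basis of the spherical harmonics of degree $\ell$ on $\Sp^n$ consists of the functions $Y=Y_{\ell,k,j}$, $k\le\ell$, with
\begin{equation}\label{eq:kappa}
\Theta Y=\kappa_mQ_m(\tau)f_0,\qquad
\kappa_m^{-2}=\frac12\int_0^1(\tau-\tau^2)^{\beta-1}Q_m^2\,d\tau=\frac{m!\,\Gamma(\beta)^2}{2(2m+2\beta-1)\Gamma(m+2\beta-1)} .
\end{equation}
The generator $\mathcal E=x\cdot\nabla+\frac n2$ of the dilations satisfies
\[
\mathcal E(\tau^jf_0)=(\beta+2j)\tau^jf_0-2(\beta+j)\tau^{j+1}f_0 .
\]
By induction, $(\beta)_j\,\tau^jf_0=(\frac{\beta-\mathcal E}2)_j\,f_0$, where $(\cdot)_j$ is the rising factorial. Therefore
\begin{equation}\label{eq:bateman}
\Theta Y=R_m(\mathcal E)f_0,\qquad R_m(s):=\kappa_mH_m\Big(\frac{\beta-s}2\Big).
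\end{equation}

Next, $(1+|x|^2)^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty\ee^{-s(1+|x|^2)}s^{\beta-1}ds$. By Hecke's formula, the Fourier transform of $Z(x)\ee^{-s|x|^2}$ is $(-\ii)^k(2s)^{-\beta}Z(y)\ee^{-|y|^2/4s}$. Hence
\[
\widehat{f_0}(y)=\frac{(-\ii)^k}{2^\beta\Gamma(\beta)}Z(y)\,\Xi(|y|),\qquad\Xi(r)=\int_0^\infty\ee^{-s-r^2/4s}\frac{ds}s .
\]
Here $\Xi$ is twice the Macdonald function of order zero. Each $(r\partial_r)^j\Xi$ is $O_j(|\log r|)$ at $0$ and decays exponentially at $\infty$, and $\int_0^\infty r^{2z-1}\Xi(r)\,dr=2^{2z-1}\Gamma(z)^2$ for $\re z>0$.

The Fourier transform turns $\mathcal E$ into $-\mathcal E$. Thus $\widehat{\Theta Y}(r\xi)=(-\ii)^kr^{-n}F(\log r)Z(\xi)$ with a real function $F\in L_1(\R)$. Under integration against $r^{n-\ii t-1}dr$, the operator $-\mathcal E$ becomes multiplication by $\frac n2-\ii t$. So, by \eqref{eq:kappa} and \eqref{eq:w},
\begin{equation}\label{eq:mellin}
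\Big|\int_\R F(v)\ee^{-\ii tv}dv\Big|^2=2^{n-2}\frac{|\Gamma(\beta-u)|^4}{\Gamma(\beta)^2}\big|R_m(\tfrac n2-\ii t)\big|^2=c_nd_\ell\,w_\ell(k,t).
\end{equation}
Finally, $|\langle D_a\eta,Y\rangle|=a^{n/2}\big|\int g_{k,j}(v+\log a)F(v)\,dv\big|$. Plancherel's theorem in the variable $\log a$ gives
\[
\int_0^\infty|\langle D_a\eta,Y\rangle|^2\frac{da}{a^{n+1}}=c_nd_\ell\int_\R w_\ell(k,t)|\widehat{g_{k,j}}(t)|^2dt .
\]
Summing over $k$ and $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:limit}
For each $k$ we have $w_\ell(k,t)\to1$ as $\ell\to\infty$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $k$. Let $\alpha=\beta-\frac12$. The quotient of factorials in \eqref{eq:w} is asymptotic to $m^{2k}$, and $k/2<\alpha/2$. So it suffices to show that $m^{2u}H_m(u)\to\Gamma(\beta)^2/\Gamma(\beta-u)^2$ locally uniformly for $\re u<\alpha/2$. For $0<\re u<\beta$, the beta integral gives
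\[
m^{2u}H_m(u)=\frac{\Gamma(\beta)}{\Gamma(\beta-u)\Gamma(u)}\int_0^{m^2}s^{u-1}\,(1-s/m^2)^{\beta-u-1}Q_m(s/m^2)\,ds .
\]
The product of the last two factors tends to ${}_0F_1(;\beta;-s)$, locally uniformly in complex $s$ and $u$. We integrate its power series termwise over $[0,1]$. After division by $\Gamma(u)$, this part is entire in $u$ and converges locally uniformly.

On $[1,m^2]$ we use the classical bound $|Q_m(\tau)|\lesssim(m^2\tau(1-\tau))^{-\alpha/2}$, see \cite[(7.33.6)]{Sz}. For $\re u<\alpha/2$ it yields the integrable majorant $s^{\re u-1-\alpha/2}$ on $[1,m^2/2]$. It also shows that $[m^2/2,m^2]$ contributes $O(m^{2\re u-\alpha})$.

Thus $m^{2u}H_m(u)$ converges locally uniformly on $\re u<\alpha/2$. For $0<\re u<\alpha/2$, the limit is identified by Weber's integral
\[
\int_0^\infty s^{u-1}{}_0F_1(;\beta;-s)\,ds=\frac{\Gamma(u)\Gamma(\beta)}{\Gamma(\beta-u)},
\]
and the remaining values follow by analyticity.
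\end{proof}

\begin{lemma}\label{lem:rec}
For fixed $(k,t)$ there are complex numbers $p_\ell$, $\ell\ge k$, with $|p_\ell|^2=d_\ell w_\ell(k,t)$, $p_k\ne0$ and
\begin{equation}\label{eq:rec}
b_{\ell+1}p_{\ell+1}+b_\ell p_{\ell-1}=(2t+\ii n)p_\ell\qquad(\ell\ge k).
\end{equation}
Here $p_{k-1}=0$, $b_k=0$, and for $\ell>k$ the number $b_\ell>0$ is given by
\begin{equation}\label{eq:b}
b_\ell^2=\frac{(2\ell+n-2)^2}{(2\ell+n-2)^2-1}\,(\ell-k)(\ell+k+n-2).
\end{equation}
\end{lemma}

\begin{proof}
The functions $R_m(\mathcal E)f_0$, $m\ge0$, in \eqref{eq:bateman} are real and orthonormal, and $\mathcal E$ is skew-symmetric on their span. Hence $2sR_m=b_{\ell+1}R_{m+1}-b_\ell R_{m-1}$, where $b_\ell/2$ is the quotient of the leading coefficients of $R_{m-1}$ and $R_m$. The leading coefficient of $R_m$ is $\kappa_m2^{-m}(m+2\beta-1)_m/(\beta)_m^2$, which gives \eqref{eq:b}. By \eqref{eq:mellin}, we may take $p_\ell=C\,\ii^mR_m(\frac n2-\ii t)$ with $C>0$ independent of $\ell$.
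\end{proof}

\begin{rem}[Relation to \cite{Ko}]
Identities of the type \eqref{eq:bateman} go back to Bateman. Koelink \cite{Ko} gives their history and the general link between Jacobi and continuous Hahn polynomials. The weight $a^{-n-1}$ in \eqref{eq:G} forces us to evaluate these polynomials off their line of orthogonality. This accounts for the term $\ii n$ in \eqref{eq:rec}.
\end{rem}

\section{Upper frame bound}\label{sec:upper}

In this section we compare $w_\ell$ with $K_\ell$. Both kernels are even in $t$, and $\{t=0\}$ is $\mu$-null. We therefore fix $k\in\N_0$ and $t>0$. All estimates are uniform in $k$, $t$ and $\ell$.

\begin{rem}[Relation to \cite{CLL,DN,Ge}]
We use familiar tools for three-term recurrences: a quadratic identity of the kind used by Dombrowski and Nevai \cite{DN}, discrete WKB variables, and matching with an Airy function at the turning point, as in \cite{Ge}. Airy asymptotics of continuous Hahn polynomials with fixed parameters were obtained by Cao, Li and Lin \cite{CLL}. We need uniformity in the parameter $k$, so we prove the estimates directly.
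\end{rem}

\subsection{Notation and identities}

Put $\delta_\ell=\ell-\rho$ and
\[
T_\ell=\max\Big\{1,\Big(\frac{h^3}{h+(\delta_\ell)_+}\Big)^{1/2}\Big\},\qquad
K_\ell^*=\begin{cases}\Big(\dfrac{\ell+1}{h+\delta_\ell}\Big)^{1/2},&\delta_\ell\ge0,\\[10pt]
\Big(\dfrac{\ell+1}h\Big)^{1/2}\Big(1+\dfrac{|\delta_\ell|}h\Big)^{-2},&\delta_\ell<0.\end{cases}
\]
As we shall see, $K^*_\ell$ is an envelope of both kernels, and $T_\ell$ is their local period in $\ell$. The sequence $T_\ell$ is nonincreasing, $1\le T_\ell\le h\le1+\rho$, and $T_\ell=h$ for $\delta_\ell\le0$. From \eqref{eq:rhoh} and $\rho-k=t^2/(\rho+k)$ we get
\begin{equation}\label{eq:cases}
\begin{aligned}
&t^2\le2\rho,\qquad\rho-k\le2&&\text{if }h=1,\\
&t^2=2\rho h^3,\qquad\rho\ge t\ge2h^3,\qquad\rho-k\ge h^3&&\text{if }h>1 .
\end{aligned}
\end{equation}

Let $V_\ell=b_\ell^2-t^2$. By \eqref{eq:b}, $0\le b_\ell^2-(\ell-k)(\ell+k+n-2)\le\frac13$. Hence, for $\ell\ge k$,
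\begin{equation}\label{eq:V}
\ell^2-\rho^2\le V_\ell\le(\ell+\tfrac n2)^2-\rho^2,\qquad V_{\ell+1}-V_\ell=2\ell+O(1)\asymp\ell+1 .
\end{equation}
For $\delta_\ell\ge1$ and $s\ge\rho$ set
\[
\sigma_\ell=\sqrt{V_\ell}\asymp(\ell\delta_\ell)^{1/2},\qquad\vartheta_\ell=\arctan\frac{\sigma_\ell}t,\qquad\vartheta(s)=\arctan\frac{\sqrt{s^2-\rho^2}}t .
\]
Then $t+\ii\sigma_\ell=b_\ell\ee^{\ii\vartheta_\ell}$, and both $\vartheta_\ell$ and $\vartheta(s)$ are increasing. We have $\vartheta(s)\asymp\min\{1,\sqrt{s(s-\rho)}/t\}$ and $\Phi_\ell\ge\frac12\delta_\ell\,\vartheta(\rho+\frac12\delta_\ell)$. So \eqref{eq:cases} and \eqref{eq:V} imply
\begin{equation}\label{eq:theta}
\vartheta(\ell)\le\vartheta_\ell\le\vartheta(\ell+\tfrac n2),\qquad\vartheta(\ell)\asymp\vartheta(\ell+n)\asymp\frac1{T_\ell},\qquad\Phi_\ell\gtrsim\frac{\delta_\ell}{T_\ell}\qquad(\delta_\ell\ge h).
\end{equation}

We use the standard asymptotics of the Airy functions \cite[\S9.7]{DLMF}. In particular,
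\begin{equation}\label{eq:Kosc}
K_\ell\asymp K_\ell^*\,\big|\sin(\Phi_\ell+\tfrac\pi4)+O(\Phi_\ell^{-1})\big|^2\qquad\text{if }\delta_\ell\ge0\text{ and }\Phi_\ell\ge1 .
\end{equation}
We also use the Kusmin--Landau inequality \cite{Mo}: if the increments of a real sequence $\varphi_j$ are monotone and lie in $[\vartheta,\pi/2]$, $\vartheta>0$, then the sum of $\ee^{\pm2\ii\varphi_j}$ over any interval is $O(1/\vartheta)$. By Abel summation,
\begin{equation}\label{eq:KL}
\Big|\sum_{j=\ell}^{\ell'}c_j\ee^{\pm2\ii\varphi_j}\Big|\lesssim\frac1\vartheta\Big(|c_{\ell'}|+\sum_{j=\ell}^{\ell'-1}|c_{j+1}-c_j|\Big).
\end{equation}

Now let $y_\ell=tp_\ell-b_\ell p_{\ell-1}$ and $S_\ell=\sum_{k\le j<\ell}|p_j|^2$. Multiplying \eqref{eq:rec} by $\overline{p_\ell}$, taking imaginary parts and summing, we obtain
\begin{equation}\label{eq:CD}
\im(y_\ell\overline{p_\ell})=b_\ell\im(p_\ell\overline{p_{\ell-1}})=nS_\ell .
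\end{equation}
In particular, $p_\ell\ne0$ for all $\ell\ge k$. Expanding the squares shows that
\begin{equation}\label{eq:E}
\begin{aligned}
E_\ell:=|y_\ell|^2+V_\ell|p_\ell|^2&=|b_\ell p_\ell-tp_{\ell-1}|^2+V_\ell|p_{\ell-1}|^2\\
&=tb_\ell|p_\ell-p_{\ell-1}|^2+b_\ell(b_\ell-t)\big(|p_\ell|^2+|p_{\ell-1}|^2\big).
\end{aligned}
\end{equation}
The recurrence reads $b_{\ell+1}p_{\ell+1}-tp_\ell=y_\ell+\ii np_\ell$. Together with \eqref{eq:CD} it gives
\begin{equation}\label{eq:Emono}
E_k=0,\qquad E_{\ell+1}-E_\ell=(V_{\ell+1}-V_\ell+n^2)|p_\ell|^2+2n^2S_\ell\gtrsim(\ell+1)|p_\ell|^2 .
\end{equation}

\subsection{Size of the kernel}

We begin with the oscillatory region. For $\delta_\ell\ge1$, fix real numbers $\varphi_\ell$ with $\varphi_{\ell+1}-\varphi_\ell=\vartheta_{\ell+1}$.

\begin{lemma}\label{lem:outer}
There are a constant $M=M(n)\ge1$ and complex numbers $r_\ell$ with $|r_\ell|<1$ such that, for $\delta_\ell\ge Mh$ and $\ell'\ge\ell$,
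\begin{gather}
E_\ell\asymp\sigma_\ell\ell^n,\qquad w_\ell\asymp K_\ell^*\,|1-r_\ell\ee^{-2\ii\varphi_\ell}|^2,\label{eq:outer}\\
|r_{\ell+1}-r_\ell|\lesssim\frac1{\delta_\ell},\qquad|r_{\ell'}-r_\ell|\lesssim\frac{T_\ell}{\delta_\ell}+\frac1{T_{\ell'}} .\label{eq:r}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: A first-order system.} Define
\[
z_\ell^\pm=\ee^{\mp\ii\varphi_\ell}(y_\ell\pm\ii\sigma_\ell p_\ell),\qquad r_\ell=z_\ell^-/z_\ell^+ .
\]
By \eqref{eq:CD}, $|z^\pm_\ell|^2=E_\ell\pm2n\sigma_\ell S_\ell$. Hence $|r_\ell|<1$ and $E_\ell\le|z_\ell^+|^2\le2E_\ell$. Moreover,
\begin{equation}\label{eq:pz}
2\ii\sigma_\ell p_\ell=\ee^{\ii\varphi_\ell}z_\ell^+\,(1-r_\ell\ee^{-2\ii\varphi_\ell}).
\end{equation}
Since $y_\ell\pm\ii\sigma_\ell p_\ell=\ee^{\pm\ii\vartheta_\ell}(b_\ell p_\ell-tp_{\ell-1}\pm\ii\sigma_\ell p_{\ell-1})$, the recurrence yields
\[
z_{\ell+1}^\pm=\ee^{\mp\ii\varphi_\ell}(y_\ell+\ii np_\ell\pm\ii\sigma_{\ell+1}p_\ell)=z_\ell^\pm+\varepsilon_\ell^\pm\big(z_\ell^\pm-\ee^{\mp2\ii\varphi_\ell}z_\ell^\mp\big),
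\]
where
\[
\varepsilon_\ell^\pm=\frac{\sigma_{\ell+1}-\sigma_\ell\pm n}{2\sigma_\ell}=\frac{V_{\ell+1}-V_\ell}{2\sigma_\ell(\sigma_\ell+\sigma_{\ell+1})}\pm\frac n{2\sigma_\ell}.
\]
By \eqref{eq:V}, both terms on the right are $O(1/\delta_\ell)$, and each changes by a factor $1+O(1/\delta_\ell)$ when $\ell$ increases by one. So $|\varepsilon^\pm_\ell|\lesssim\delta_\ell^{-1}$ and $|\varepsilon^\pm_{\ell+1}-\varepsilon^\pm_\ell|\lesssim\delta_\ell^{-2}$. Choose $M$ such that $|\varepsilon_\ell^\pm|\le\frac14$ for $\delta_\ell\ge M$. Then
\begin{align}
\log|z_{\ell+1}^+/z_\ell^+|&=\varepsilon_\ell^+-\re\big(\varepsilon_\ell^+r_\ell\ee^{-2\ii\varphi_\ell}\big)+O(\delta_\ell^{-2}),\label{eq:zstep}\\
r_{\ell+1}-r_\ell&=-\frac{n}{\sigma_\ell}r_\ell-\varepsilon_\ell^-\ee^{2\ii\varphi_\ell}+\varepsilon_\ell^+r_\ell^2\ee^{-2\ii\varphi_\ell}+O(\delta_\ell^{-2}).\label{eq:rstep}
\end{align}
This proves the first estimate in \eqref{eq:r}.

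\textbf{Step 2: Summation.} Each of the sequences $\varepsilon_j^+r_j$, $\varepsilon^-_j$ and $\varepsilon_j^+r_j^2$ is $O(\delta_j^{-1})$ and has increments $O(\delta_j^{-2})$. By \eqref{eq:theta} and \eqref{eq:KL}, the oscillating terms in \eqref{eq:zstep} and \eqref{eq:rstep}, summed from $\ell$ to $\ell'-1$, contribute $O(T_\ell/\delta_\ell)$. So do the error terms. Furthermore,
\[
\sum_{j=\ell}^{\ell'-1}\frac1{\sigma_j}\le\int_\rho^{\ell'}\frac{ds}{\sqrt{s^2-\rho^2}}\le\frac{\sqrt{\ell'^2-\rho^2}}{\rho}\le\tan\vartheta(\ell').
\]
Since $|r_{\ell'}-r_\ell|<2$ and $\min\{1,\tan\vartheta(\ell')\}\lesssim1/T_{\ell'}$, the second estimate in \eqref{eq:r} follows.

By \eqref{eq:V},
\[
-\frac n{2j^2}\le\frac1{\sigma_j}-\frac1j\le\frac1{\sqrt{j^2-\rho^2}}-\frac1j .
\]
As a function of a real variable $j$, the right-hand side is decreasing and has integral $\log2$ over $(\rho,\infty)$. Therefore $\sum_{j=\ell}^{\ell'-1}1/\sigma_j=\log(\ell'/\ell)+O(1)$, and \eqref{eq:zstep} sums to
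\[
\log|z_{\ell'}^+/z_\ell^+|=\tfrac12\log(\sigma_{\ell'}/\sigma_\ell)+\tfrac n2\log(\ell'/\ell)+O(1).
\]

\textbf{Step 3: Normalization.} By Step 2, $|z_\ell^+|^2/(\sigma_\ell\ell^n)\asymp|z^+_{\ell'}|^2/(\sigma_{\ell'}\ell'^n)$. Let $\ell'\to\infty$ with $k$ and $t$ fixed. Then $\sigma_{\ell'}\sim b_{\ell'}\sim\ell'$, and $|p_{\ell'}|^2\sim d_{\ell'}$ by Lemma~\ref{lem:limit}. Since
\[
\sigma_{\ell'}|p_{\ell'}|\le|z^+_{\ell'}|\le b_{\ell'}(|p_{\ell'}|+|p_{\ell'-1}|),
\]
the second quotient is eventually $\asymp1$. Hence $|z_\ell^+|^2\asymp\sigma_\ell\ell^n$. Now \eqref{eq:outer} follows from \eqref{eq:pz} and $\ell/\sigma_\ell\asymp K_\ell^*$.
\end{proof}

\begin{lemma}\label{lem:env}
For all $\ell\in\N_0$ we have $w_\ell+K_\ell\lesssim K_\ell^*\exp(-c(\rho-\ell)_+/h)$.
\end{lemma}

\begin{proof}
For $K_\ell$ this follows from the asymptotics of $\Ai$. For $w_\ell$ with $\delta_\ell\ge Mh$ it follows from \eqref{eq:outer}. Put $R=1+\rho$, $\ell_*=\lceil\rho+Mh\rceil$ and $\Lambda^2=R^{n-1}(R/h)^{1/2}$. Then $\ell_*\asymp R$, $|p_{\ell_*}|\lesssim\Lambda$ and $E_{\ell_*}\asymp Rh\Lambda^2$. We claim that
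\begin{equation}\label{eq:pbound}
|p_\ell|\lesssim\Lambda\exp(-c(\rho-\ell)_+/h)\qquad(k\le\ell\le\ell_*).
\end{equation}
If $h=1$, then $\rho-\ell\le2$ and $\ell+1\asymp R$ in this range, so the claim follows from \eqref{eq:Emono}.

Let $h>1$, and let $\ell_0$ be the largest index with $b_{\ell_0}\le t$. By \eqref{eq:V}, $\rho-\frac n2-1\le\ell_0\le\rho$. For $\ell_0<\ell\le\ell_*$, the last expression in \eqref{eq:E} and the monotonicity of $E_\ell$ give
\[
|p_\ell-p_{\ell-1}|^2\le E_{\ell_*}/t^2\lesssim\Lambda^2/h^2 .
\]
Since $\ell_*-\ell_0\lesssim h$, we obtain $|p_\ell|\lesssim\Lambda$ for $\ell_0\le\ell\le\ell_*$.

For $k<\ell\le\ell_0$ we have $b_\ell|p_\ell|\ge(t+\sqrt{-V_\ell})|p_{\ell-1}|$. Indeed, $b_{k+1}|p_{k+1}|\ge2t|p_k|$, and if the inequality holds for some $\ell<\ell_0$, then
\[
b_{\ell+1}|p_{\ell+1}|\ge\Big(2t-\frac{b_\ell^2}{t+\sqrt{-V_\ell}}\Big)|p_\ell|=(t+\sqrt{-V_\ell})|p_\ell|\ge(t+\sqrt{-V_{\ell+1}})|p_\ell| .
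\]
Thus $|p_\ell|$ increases up to $\ell_0$. If $k<\ell\le\rho-h-\frac n2$, then $-V_\ell\ge\rho h=t^2/(2h^2)$, so that $|p_\ell/p_{\ell-1}|\ge1+1/(\sqrt2h)$. This proves \eqref{eq:pbound}.

Dividing $|p_\ell|^2$ by $d_\ell$ gives the lemma, with a smaller $c$, because
\[
\frac R{\ell+1}\lesssim\Big(1+\frac{(\rho-\ell)_+}h\Big)^{3/2}.
\]
This last inequality is trivial if $\ell\ge\rho/2$ or $\rho\le1$, and otherwise it follows from $h\le\rho^{1/3}$.
\end{proof}

On average over one period, both kernels attain the envelope.

\begin{lemma}\label{lem:avg}
Let $\sk$ stand for $w$ or $K$. There is an integer $M_1=M_1(n)$ such that, for $\ell\ge\rho$ and every integer $N\ge T_\ell$,
\[
\frac1N\sum_{j=\ell+M_1N}^{\ell+2M_1N}\sk_j\gtrsim\Big(\frac{\ell+1}{\delta_\ell+h+N}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $I$ be the range of summation. Until $M_1$ is fixed, implied constants do not depend on it. Let $M'\ge M$ be a large constant and $M_1\ge M'\sqrt{M'+1}$. Then $\delta_j\ge M'h$ on $I$. This is clear if $\delta_\ell\ge M'h$, and otherwise $N\ge T_\ell\ge h/\sqrt{M'+1}$. By \eqref{eq:theta}, the increments of $\varphi_j$ and of $\Phi_j$ on $I$ are increasing and lie in $[c/N,\pi/2]$.

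Since $\delta_j\ge M_1N$ on $I$, the total variation of $r_j$ on $I$ is $O(1)$ by \eqref{eq:r}. So \eqref{eq:KL} gives
\[
\sum_{j\in I}|1-r_j\ee^{-2\ii\varphi_j}|^2\ge M_1N-O(N),\qquad\sum_{j\in I}\sin^2(\Phi_j+\tfrac\pi4)\ge\tfrac12M_1N-O(N).
\]
Also $\Phi_j\gtrsim M'$ on $I$. By \eqref{eq:outer} and \eqref{eq:Kosc}, we can therefore fix $M'$ and then $M_1$ so that $\sum_{j\in I}\sk_j/K_j^*\gtrsim N$. With $M_1$ fixed, $K_j^*\gtrsim((\ell+1)/(\delta_\ell+h+N))^{1/2}$ on $I$.
\end{proof}

\subsection{Comparison with the Airy kernel}

\begin{lemma}\label{lem:airy}
For all $\ell\in\N_0$,
\[
w_\ell\lesssim K_\ell+T_\ell^{-1/2}K_\ell^*\qquad\text{and}\qquad K_\ell\lesssim w_\ell+T_\ell^{-1/2}K_\ell^* .
\]
\end{lemma}

\begin{proof}
Recall that $T_\ell\le h$. By Lemma~\ref{lem:env}, we may therefore assume that $h$ exceeds a large constant. Put $L=h^{5/4}$. The same lemma settles the range $\delta_\ell<-L$.

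\textbf{Step 1: The range $|\delta_\ell|\le L$.} For $|\delta_\ell|\le2L$ we have $\ell>k$ and $\ell\asymp\rho$ by \eqref{eq:cases}. Let $q_\ell=p_\ell/\Lambda$, with $\Lambda$ as in \eqref{eq:pbound}. In this range
\[
w_\ell\asymp(\rho/h)^{1/2}|q_\ell|^2,\qquad|q_\ell|\lesssim\exp(-c(\rho-\ell)_+/h).
\]
Since $\delta_\ell^2\lesssim\rho$, \eqref{eq:V} gives $V_\ell=2\rho\delta_\ell+O(\rho)$. Hence both $b_\ell/t$ and $b_{\ell+1}/t$ equal $1+\delta_\ell/(2h^3)+O(h^{-3})$. As $n/t=O(h^{-3})$, the recurrence \eqref{eq:rec} becomes
\[
q_{\ell+1}+q_{\ell-1}=(2-\delta_\ell h^{-3})\,q_\ell+O(h^{-3})\qquad(|\delta_\ell|\le L).
\]

Let $s_\ell=\delta_\ell/h$, so that $|s_\ell|\le h^{1/4}$. Set
\[
\sA_\ell=\Ai(-s_\ell),\qquad\sB_\ell=\Bi(-s_\ell),\qquad m_\ell=\exp\big(-\tfrac23(-s_\ell)_+^{3/2}\big).
\]
The sequence $m_\ell$ is nondecreasing. For $j\le4$, the $j$th derivatives of $\Ai$ and $\Bi$ within distance $1/h$ of $-s_\ell$ are $O(h^{j/8}m_\ell)$ and $O(h^{j/8}/m_\ell)$, respectively. Taylor's formula and Airy's equation give
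\begin{align*}
\sA_{\ell+1}+\sA_{\ell-1}&=(2-\delta_\ell h^{-3})\sA_\ell+O(h^{-3}m_\ell),\\
\sB_{\ell+1}+\sB_{\ell-1}&=(2-\delta_\ell h^{-3})\sB_\ell+O(h^{-3}/m_\ell).
\end{align*}

Write $[f,f']_\ell=h(f_{\ell+1}f'_\ell-f_\ell f'_{\ell+1})$ for two sequences $f$ and $f'$. The increments of $[q,\sA]_\ell$ are $O(h^{-2}m_\ell)$, and those of $[q,\sB]_\ell$ are $O(h^{-2}/m_\ell)$. At the left end of the range, $[q,\sA]_\ell=O(h\exp(-ch^{1/4})m_\ell)$. Summing the first increments from the left end and the second from the right end, we find a constant $c_0\in\mathbb C$ with
\[
[q,\sA]_\ell=O(h^{-3/4}m_\ell),\qquad[q,\sB]_\ell=c_0+O(h^{-3/4}/m_\ell).
\]
The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so $[\sA,\sB]_\ell=1/\pi+O(h^{-3/4})$. The identity $[\sA,\sB]_\ell\,q_\ell=[q,\sB]_\ell\,\sA_\ell-[q,\sA]_\ell\,\sB_\ell$ now yields
\[
q_\ell=\pi c_0\sA_\ell+O(h^{-3/4}).
\]
Taking $\ell=\lceil\rho\rceil$ shows that $|c_0|\lesssim1$. Lemma~\ref{lem:avg}, with this $\ell$ and $N=\lceil h\rceil$, provides an index $j$ with $0\le\delta_j\lesssim h$ and $|q_j|\gtrsim1$. Hence $|c_0|\asymp1$.

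For $\rho\le s\le\rho+L$ we have $\vartheta(s)=((s-\rho)/h^3)^{1/2}(1+O(L/h^3))$. Integration gives $\zeta_\ell=s_\ell+O(h^{-3/2})$ for $0\le\delta_\ell\le L$, while $\zeta_\ell=s_\ell$ for $\delta_\ell<0$. Altogether,
\begin{equation}\label{eq:inner}
w_\ell\asymp(\rho/h)^{1/2}\,|\sA_\ell+O(h^{-3/4})|^2,\qquad K_\ell\asymp(\rho/h)^{1/2}\,|\sA_\ell+O(h^{-3/4})|^2 .
\end{equation}
Since $(\rho/h)^{1/2}\lesssim h^{1/2}K_\ell^*$ for $|\delta_\ell|\le L$, both assertions hold in this range, even with the error term $h^{-1}K_\ell^*$.

\textbf{Step 2: The range $\delta_\ell>L$.} The gaps between the zeros of $\Ai$ are bounded. So there is an index $\ell_1$ with $L/2\le\delta_{\ell_1}\le L$ such that $-s_{\ell_1}$ lies within $1/h$ of a zero. Then $\sA_{\ell_1}=O(h^{-3/4})$, and \eqref{eq:inner} gives $w_{\ell_1}+K_{\ell_1}\lesssim h^{-1}K^*_{\ell_1}$. Note that $T_{\ell_1}/\delta_{\ell_1}\asymp h^{-3/8}$. By \eqref{eq:theta}, $\Phi_\ell\gtrsim h^{3/8}$ for all $\ell\ge\ell_1$. From \eqref{eq:outer} and \eqref{eq:Kosc} we conclude that
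\[
r_{\ell_1}\ee^{-2\ii\varphi_{\ell_1}}=1+O(h^{-1/2}),\qquad\sin(\Phi_{\ell_1}+\tfrac\pi4)=O(h^{-3/8}).
\]

Let $\ell>\ell_1$. By \eqref{eq:r}, $r_\ell=r_{\ell_1}+O(T_\ell^{-3/8})$. By \eqref{eq:theta} and monotonicity,
\[
\int_{\ell_1}^\ell\vartheta(s)\,ds\le\varphi_\ell-\varphi_{\ell_1}\le\int_{\ell_1}^{\ell+n}\vartheta(s)\,ds,
\]
so that $\varphi_\ell-\varphi_{\ell_1}=\Phi_\ell-\Phi_{\ell_1}+O(1/T_\ell)$. Consequently,
\[
|1-r_\ell\ee^{-2\ii\varphi_\ell}|=2|\sin(\Phi_\ell-\Phi_{\ell_1})|+O(T_\ell^{-3/8})=2|\sin(\Phi_\ell+\tfrac\pi4)|+O(T_\ell^{-3/8}).
\]
Comparing \eqref{eq:outer} with \eqref{eq:Kosc} finishes the proof.
\end{proof}

The error term in Lemma~\ref{lem:airy} is not small pointwise. It is harmless because it is summable over the dyadic sizes of $T_\ell$.

\begin{thm}\label{thm:upper}
For every positive measure $\mu$ on $\N_0\times(\R\setminus\{0\})$,
\[
\sup_\ell\int w_\ell\,d\mu\asymp\sup_\ell\int K_\ell\,d\mu .
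\]
\end{thm}

\begin{proof}
Let $\sk$ stand for $w$ or $K$, and put $B_\sk=\sup_j\int\sk_j\,d\mu$. Integrating Lemma~\ref{lem:avg} gives, for all $\ell\in\N_0$ and $N\in\N$,
\begin{equation}\label{eq:carleson}
\int_{\{\rho\le\ell,\ T_\ell\le N\}}\Big(\frac{\ell+1}{\delta_\ell+h+N}\Big)^{1/2}d\mu\lesssim B_\sk .
\end{equation}
Fix $\ell$. For $N=1,2,4,\dots$ let $\Omega_N=\{(k,t):N/2<T_\ell\le N\}$. On $\Omega_N\cap\{\rho\le\ell\}$ we have $N<2h$, so $K_\ell^*$ is bounded by a multiple of the integrand in \eqref{eq:carleson}.

For $j\ge1$, consider the part of $\Omega_N$ where $\ell+(j-1)N<\rho\le\ell+jN$. There $h=T_\ell\asymp N$, and hence $K_\ell^*\lesssim j^{-2}((\ell+1)/N)^{1/2}$. By \eqref{eq:carleson}, with $\ell+jN$ in place of $\ell$, this part has measure $\lesssim B_\sk(N/(\ell+1))^{1/2}$.

Summing over $j$, we get $\int_{\Omega_N}K_\ell^*\,d\mu\lesssim B_\sk$. Summing over $N$, we get
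\[
\int T_\ell^{-1/2}K_\ell^*\,d\mu\lesssim B_\sk\sum_NN^{-1/2}\lesssim B_\sk .
\]
This holds for both choices of $\sk$. Lemma~\ref{lem:airy} now gives $B_w\lesssim B_K$ and $B_K\lesssim B_w$.
\end{proof}

\begin{rem}\label{rem:airy}
Theorem~\ref{thm:upper} fails with $K_\ell^*$ in place of $K_\ell$. Let $\ell_0=2^{10J}$ and $k_j=\ell_0-8^j$ for $1\le j\le J$. By continuity, there is $t_j>0$ such that $-\zeta_{\ell_0}(k_j,t_j)$ is the first zero of $\Ai$. At this point $0\le\delta_{\ell_0}\lesssim h$ by \eqref{eq:theta}, and hence $h=h_j\asymp2^j$. Let $\mu$ have mass $(h_j/\ell_0)^{1/2}$ at $(k_j,t_j)$. Then $\int K^*_{\ell_0}d\mu\asymp J$.

Now put $D=|\ell-\ell_0|$. If $D\le h_j$, then $|\zeta_\ell-\zeta_{\ell_0}|\lesssim D/h_j$, so the $j$th point contributes $O((D/h_j)^2)$ to $\int K_\ell\,d\mu$. If $D>h_j$, it contributes $O((h_j/D)^{1/2}+(h_j/\ell_0)^{1/2})$ by Lemma~\ref{lem:env}. Thus $\sup_\ell\int K_\ell\,d\mu\lesssim1$, independently of $J$.
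\end{rem}

\section{Smoothness and moment conditions}\label{sec:smooth}

Since $h\le1+\rho$, we have $K_\ell^*\le W$. Lemma~\ref{lem:env} and Lemma~\ref{lem:avg}, the latter with $\ell=\lceil\rho\rceil$ and $N=\lceil h\rceil$, therefore give
\begin{equation}\label{eq:supw}
\sup_\ell w_\ell(k,t)\asymp W(k,t)\qquad(t\neq0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Part i) follows from Proposition~\ref{prop:formula}, \eqref{eq:supw}, Lemma~\ref{lem:limit} and dominated convergence.

For ii), let $\mathcal H$ be the Hilbert space of all $g\in L_2(\R\times\Sp^{n-1})$ that vanish for $v>0$ and satisfy $\|g\|_{\mathcal H}^2:=\int W_1\,d\mu<\infty$. Each $g\in\mathcal H$ comes from some $\eta\in L_2(\Sp^n)$, because $\|\psi\|^2=\iint|g|^2\ee^{nv}\,dv\,d\xi\le\|g\|^2_{\mathcal H}$. Each $w_\ell$ is bounded by Lemma~\ref{lem:env}, so $G_\ell^{1/2}$ is a continuous seminorm on $\mathcal H$.

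Suppose that every element of $\mathcal H$ gives a Bessel vector. By the uniform boundedness principle there is a constant $C$ with $\int w_\ell\,d\mu\le C\int W_1\,d\mu$ for all $\ell$ and all $g\in\mathcal H$. Take
\[
g(v,\xi)=\epsilon^{1/2}\chi(\epsilon v)\,\ee^{\ii tv}Z_{k,1}(\xi),\qquad0\ne\chi\in C_c^\infty((-\infty,0)),
\]
and let $\epsilon\to0$. This yields $w_\ell(k,t)\le CW_1(k,t)$ for all $\ell$, $k$ and $t$. By \eqref{eq:supw} and continuity, $W/W_1$ is bounded, a contradiction. For the axisymmetric case, restrict $\mathcal H$ to functions independent of $\xi$.

The statement on Sobolev spaces follows from $W\le(1+\rho)^{1/2}$, $W(k,0)=(1+k)^{1/2}$ and $W(0,t)\asymp(1+|t|)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steer}]
Let $\mathcal S$ be the supremum in \eqref{eq:kato}. If $\rho\le\ell$ and $\ell\ge1$, then $T_\ell\le h\le\lceil\ell^{1/3}\rceil$. So necessity follows from Propositions~\ref{prop:calderon} and~\ref{prop:formula} and from \eqref{eq:carleson} with $N=\lceil\ell^{1/3}\rceil$.

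Conversely, let $\mu$ be carried by $\{k\le k_0\}$, and allow constants to depend on $k_0$. Then $h\asymp(1+\rho)^{1/3}$. By Lemma~\ref{lem:env} it suffices to bound $\int K_\ell^*\,d\mu$ uniformly in $\ell$. On $\{\rho\le\ell\}$ we have $h+\delta_\ell\gtrsim\ell^{1/3}+\delta_\ell$, so this region contributes $O(\mathcal S)$. On $\{\rho>2\ell+2\}$ we have $K_\ell^*\lesssim1$, so this region contributes $O(C_\psi)$.

In the remaining region, $h\asymp N:=\lceil(\ell+1)^{1/3}\rceil$. Its part with $\ell+(j-1)N<\rho\le\ell+jN$ has measure $\lesssim\mathcal S(N/(\ell+1))^{1/2}$, and there $K_\ell^*\lesssim j^{-2}((\ell+1)/N)^{1/2}$. Summing over $j\ge1$ gives $O(\mathcal S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
The hypothesis says that $\widehat\psi\in H^s(\R^n)$ with $s>n/2$. Thus $\psi\in L_1(\R^n)$, and $\widehat\psi$ is H\"older continuous. It follows that $C_\psi<\infty$ if and only if $\widehat\psi(0)=0$, which is \eqref{eq:cancel}. By Proposition~\ref{prop:calderon}, this condition is necessary.

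Suppose that it holds. Hardy's inequality, $\||y|^{-\alpha}f\|_{L_2}\lesssim_\alpha\|f\|_{H^\alpha}$ for $0\le\alpha<n/2$, applied with $\alpha=n/2-1$ gives
\[
\iint|\nabla g|^2\,dv\,d\xi=\int_{\R^n}|\nabla\widehat\psi(y)|^2|y|^{2-n}dy<\infty .
\]
So $g\in H^1(\R\times\Sp^{n-1})$, and Theorem~\ref{thm:weight} applies. The last assertion follows from Proposition~\ref{prop:lower} below.
\end{proof}

\section{Lower frame bound}\label{sec:lower}

The lower bound needs no further hypothesis. As in \cite[Section 7]{D}, we combine the positivity of each $G_\ell$ with a lower bound for the limit inferior.

\begin{prop}\label{prop:lower}
Let $C_\psi<\infty$. Then $A(\eta)>0$ if and only if $\widetilde\eta\ne0$.
\end{prop}

\begin{proof}
The kernel $w_0$ vanishes for $k\ge1$. So $G_0=0$ if $\widetilde\eta=0$. If $\widetilde\eta\ne0$, then $\mu(\{0\}\times\R)>0$. By \eqref{eq:CD}, $w_\ell(0,t)>0$ for all $\ell$ and all $t\neq0$, and so every $G_\ell$ is positive. Lemma~\ref{lem:limit} and Fatou's lemma give $\liminf_\ell G_\ell\ge c_nC_\psi>0$.
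\end{proof}

\begin{prop}\label{prop:tight}
Every admissible $\eta$ satisfies $G_1>G_0$. For $\epsilon>0$, the function $\eta_\epsilon$ defined by
\[
\widehat{\Theta\eta_\epsilon}(y)=\exp\big(-\tfrac12\epsilon^2\log^2|y|\big)
\]
is admissible, and $B(\eta_\epsilon)/A(\eta_\epsilon)\to1$ as $\epsilon\to0$.
\end{prop}

\begin{proof}
For $k=0$ we have $H_0=1$ and $H_1(\ii t/2)=1-2\ii t/n$. Therefore $w_1(0,t)=(1+4t^2/n^2)\,w_0(0,t)$, and
\[
G_1-G_0\ge\frac{4c_n}{n^2}\int_{\{k=0\}}t^2w_0\,d\mu .
\]
The integral is positive, since $\mu$ has a nonzero density on $\{0\}\times\R$.

For $\eta_\epsilon$, the measure $\mu/C_\psi$ is carried by $k=0$ and has the density $\pi^{-1/2}\epsilon^{-1}\ee^{-t^2/\epsilon^2}$. So $\eta_\epsilon$ is admissible by Theorem~\ref{thm:weight} and Proposition~\ref{prop:lower}. Let $\Delta(t)=\sup_\ell|w_\ell(0,t)-1|$. By Lemma~\ref{lem:limit}, the functions $w_\ell(0,\cdot)$ are equicontinuous at $0$, and they all take the value $1$ there. Hence $\Delta(t)\to0$ as $t\to0$. Moreover, $\Delta(t)\lesssim(1+|t|)^{1/3}$ by \eqref{eq:supw}. By dominated convergence,
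\[
\sup_\ell\Big|\frac{G_\ell}{c_nC_\psi}-1\Big|\le\frac1{\sqrt\pi}\int_\R\Delta(\epsilon s)\,\ee^{-s^2}ds\longrightarrow0\qquad(\epsilon\to0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:calderon}, every Bessel vector has $C_\psi<\infty$. Whenever $C_\psi<\infty$, Proposition~\ref{prop:formula} and Theorem~\ref{thm:upper} give
\[
B(\eta)=c_n\sup_\ell\int w_\ell\,d\mu\asymp\sup_\ell\int K_\ell\,d\mu .
\]
This proves i). Part ii) is Proposition~\ref{prop:lower}, and part iii) is Proposition~\ref{prop:tight}.
\end{proof}

\end{document}
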